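\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\fR}{\mathfrak R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Levi-Civita Einstein metrics on compact complex manifolds}
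\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hermitian metrics whose first Levi-Civita Ricci form is a nonzero constant multiple of the metric. For the Chern and Bismut connections, the corresponding equation is known to have only K\"ahler solutions on compact manifolds. We show that this fails for the Levi-Civita connection: in every sufficiently large dimension there is a Fano manifold with a non-K\"ahler solution. On compact complex surfaces we prove that every solution is K\"ahler-Einstein. The surface theorem holds on the closed half-line of Gauduchon connections which starts at the Levi-Civita connection and contains the Bismut connection, and on no larger half-line. We also prove rigidity for negative Einstein constant on manifolds of K\"ahler type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

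Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\geq2$. The bundle $T^{1,0}M$ carries Gauduchon's line of Hermitian connections \cite{Ga}
$$\nabla^t=(1-t)\nabla^{Ch}+t\nabla^{B},\qquad t\in\R,$$
which joins the Chern connection to the Bismut connection. The midpoint $\nabla^{1/2}$ is the projection of the Levi-Civita connection to $T^{1,0}M$, also known as the Lichnerowicz connection. We write $\Ric^t(\omega)$ for the $(1,1)$-part of the curvature form induced by $\nabla^t$ on $K_M^{-1}$. Thus $\Ric^0$ is the first Chern-Ricci form $\Theta^{(1)}$, and $\Ric^{1/2}$ is the first Levi-Civita Ricci form $\fR^{(1)}$ of Liu and Yang \cite{LY}. Their formula for $\fR^{(1)}$ gives
\begin{equation}\label{ric}
\Ric^t(\omega)=\Theta^{(1)}-t\,(\p\p^*\omega+\bp\,\bp^*\omega).
\end{equation}

\begin{definition}
The metric $\omega$ is \emph{$t$-Einstein} if $\Ric^t(\omega)=\lambda\omega$ for some $\lambda\in\R$. For $t=\frac12$ we call it \emph{Levi-Civita Einstein}.
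\end{definition}

\noindent This is not the Einstein condition for the underlying Riemannian metric, although the two agree when $\omega$ is K\"ahler.

For $\lambda=0$ there are many non-K\"ahler solutions, for example on Hopf manifolds (\cite{LY,HLY,BS}). Non-K\"ahler solutions also occur if one uses the second Ricci form instead of the first (\cite{GI,ACS}). For the first Ricci form and $\lambda\neq0$, the known results all point the other way. If $t=0$, then $\omega=\lambda^{-1}\Theta^{(1)}$ is closed. If $t=1$, the solutions are static metrics of the pluriclosed flow of Streets and Tian \cite{ST}, and Ye proved the following.

\begin{theorem}[\cite{Ye}]\label{ye}
A $1$-Einstein metric with $\lambda\neq0$ on a compact complex manifold is K\"ahler-Einstein.
\end{theorem}

\noindent This leaves the third of the classical connections.

\begin{problem}\label{problem}
Is every Levi-Civita Einstein metric with $\lambda\neq0$ on a compact complex manifold K\"ahler-Einstein? Is this true for the other Gauduchon connections?
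\end{problem}

\noindent To our knowledge, the answer was not known for any $t\neq0,1$.

\subsection{Non-K\"ahler Levi-Civita Einstein metrics}
Our main result answers Problem \ref{problem} in the negative.

\begin{theorem}\label{main}
There is an integer $n_0$ such that for every $n\geq n_0$ some Fano manifold of dimension $n$ carries a \textbf{non-K\"ahler} Hermitian metric $\omega$ with
$$\fR^{(1)}(\omega)=\omega .$$
The same manifold carries non-K\"ahler $t$-Einstein metrics with $\lambda=1$ for all $t$ in an open interval containing $\frac12$.
\end{theorem}

\noindent The basic example is $Q^m\times(V_s)^k$. Here $Q^m$ is a smooth quadric, $V_s$ is a small deformation of the Mukai-Umemura threefold, and $m,k$ are large.

The construction rests on three facts. On a K\"ahler-Einstein Fano manifold, a holomorphic bivector field gives a solution of the linearized equation precisely at $t=\frac12$. With enough symmetry, it gives a curve of non-K\"ahler $t$-Einstein metrics, and for a suitable bivector this curve enters the region $t>\frac12$. Finally, if a deformation of the complex structure destroys the bivector, the starting point of the curve moves into the region $t<\frac12$. The deformed curve must then cross $t=\frac12$ at a non-K\"ahler metric.

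Holomorphic Poisson bivectors were used by Hitchin \cite{Hi} and Goto \cite{Go} to deform K\"ahler metrics into bihermitian ones, and deformations of the Mukai-Umemura threefold were used in the K\"ahler-Einstein problem by Tian \cite{Ti} and Donaldson \cite{Do}. The bifurcation argument is that of Crandall and Rabinowitz \cite{CR}, with an extra parameter.

\subsection{Rigidity of Einstein metrics}
On surfaces the answer to the first question in Problem \ref{problem} is affirmative, and the Levi-Civita connection is a threshold.

\begin{theorem}\label{surface}
Let $\omega$ be a non-K\"ahler $t$-Einstein metric with $\lambda\neq0$ on a compact complex surface. Then $t<\frac12$ and $\lambda t>0$. In particular, a Levi-Civita Einstein surface with $\lambda\neq0$ is K\"ahler-Einstein.
\end{theorem}

\begin{theorem}\label{sharp}
There is $t_0<\frac12$ such that $\P^1\times\P^1$ carries a non-K\"ahler $t$-Einstein metric with $\lambda=1$ for every $t\in(t_0,\frac12)$.
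\end{theorem}

\noindent The sign of the constant in Theorem \ref{main} cannot be reversed on manifolds of K\"ahler type.

\begin{theorem}\label{negative}
Suppose that $M$ admits a K\"ahler metric. If $t>0$, then every $t$-Einstein metric on $M$ with $\lambda<0$ is K\"ahler-Einstein.
\end{theorem}

\noindent We do not determine the least dimension in which Theorem \ref{main} holds, nor the full set of parameters $t$ for which non-K\"ahler solutions exist.

\smallskip
The paper is arranged as follows. Section \ref{background} collects the formulas that we use. In Section \ref{geometry} we derive an integral identity for $t$-Einstein metrics and prove Theorems \ref{surface} and \ref{negative}. In Section \ref{bifurcation} we construct curves of solutions and compute their direction. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{examples}. The properties of the Mukai-Umemura threefold that we need are verified in Section \ref{appendix}.

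\section{Background materials}\label{background}

\subsection{Torsion and Ricci curvatures}
Write $\omega=\sq h_{i\bar j}dz^i\wedge d\bar z^j$. The Chern torsion and its trace are
$$T^k_{ij}=h^{k\bar\ell}(\p_ih_{j\bar\ell}-\p_jh_{i\bar\ell}),\qquad \eta=\eta_i\,dz^i,\quad\eta_i=T^k_{ik},$$
so that $\bp^*\omega=\sq\,\eta$. From now on components refer to a unitary frame, and repeated indices are summed. Indices after a comma denote Chern covariant derivatives, so $\alpha_{i,k\bar\ell}=\nabla_{\bar\ell}\nabla_k\alpha_i$. The $(1,0)$-part of the Chern connection is denoted by $\nabla'$. Norms and inner products of tensors are sums over all indices, and integrals are taken against $\omega^n/n!$.

For every $(1,0)$-form $v$, the divergence theorem reads
\begin{equation}\label{div}
\int_M\left(v_{k,\bar k}+v_k\ov{\eta_k}\right)=0 .
\end{equation}
A Hermitian tensor $H$ acts as a derivation on $(2,0)$-forms by
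$$(H\cdot\sigma)_{ij}=H_{i\bar r}\sigma_{rj}+H_{j\bar r}\sigma_{ir}.$$
If $\Theta^{(2)}$ is the second Chern-Ricci tensor, the Ricci identity gives
\begin{equation}\label{comm}
\sigma_{ij,k\bar k}=\sigma_{ij,\bar kk}+(\Theta^{(2)}\cdot\sigma)_{ij}.
\end{equation}
The first Bianchi identity says that the cyclic sum of $T^\ell_{ij,k}+T^r_{ij}T^\ell_{rk}$ over $i,j,k$ is zero. Contracting $\ell$ with $k$, we find
\begin{equation}\label{bianchi}
T^k_{ij,k}=-\left(\eta_{j,i}-\eta_{i,j}+T^r_{ij}\eta_r\right)=-(\p\eta)_{ij}.
\end{equation}

Set
$$D_{i\bar j}=\eta_{i,\bar j}+\ov{\eta_{j,\bar i}},\qquad B_{i\bar j}=T^k_{ip}\ov{T^k_{jp}}.$$
In this notation \eqref{ric} becomes $\Ric^t=\Theta^{(1)}+tD$. This is the $(1,1)$-part of the closed real $2$-form
\begin{equation}\label{rho}
\rho^t=\Theta^{(1)}-\sq\,t\,d(\eta-\ov\eta).
\end{equation}
We need one further relation, which is the pluriclosed case of a formula of Liu and Yang.

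\begin{lemma}[{\cite[Theorem 4.1]{LY}}]\label{LYlemma}
If $\p\bp\omega=0$, then $\Theta^{(2)}=\Theta^{(1)}+D+B$. Taking traces, $\tr D=-|T|^2$.
\end{lemma}

\subsection{K\"ahler-Einstein Fano manifolds}
Suppose that $\omega$ is K\"ahler and $\Theta^{(1)}=\omega$. Put $\Delta f=f_{,k\bar k}$. By Matsushima's theorem \cite{Ma}, the map $f\mapsto\nabla^{1,0}f$ identifies the complex solutions of $\Delta f=-f$ with the holomorphic vector fields. These solutions satisfy $f_{,ij}=f_{,\bar i\bar j}=0$.

\begin{lemma}\label{eigen}
Let $\psi\neq0$ be a $(1,0)$-form with $\p^*\p\psi=\mu\psi$, where $\mu>0$. Then $\mu\geq2$. If $\mu=2$, then $\ov{\p\psi}$ is dual to a nonzero holomorphic bivector field.
\end{lemma}

\begin{proof}
The form $\sigma=\p\psi$ is nonzero and $\Delta_\p\sigma=\mu\sigma$. Since $\Delta_\p=\Delta_{\bp}=\bp^*\bp$ on $(2,0)$-forms, we have $\sigma_{ij,\bar kk}=-\mu\sigma_{ij}$. By \eqref{comm},
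$$\int_M|\nabla'\sigma|^2=(\mu-2)\int_M|\sigma|^2 .$$
The equation $\nabla'\sigma=0$ says that the bivector dual to $\ov\sigma$ is holomorphic.
\end{proof}

Let $\E$ denote the mean value of a function. For a nonzero real solution of $\Delta f=-f$, set
\begin{equation}\label{abw}
u=|\p f|^2,\qquad a=\E(u^2),\qquad b=\E(u)=\E(f^2),\qquad w=\E(uf^2),
\end{equation}
and
$$\delta(f)=1-\frac wa .$$
The sign of this invariant will govern the direction of our curves of solutions. Bochner's formula gives $\Delta u=|\p\bp f|^2-u$. Multiplying by $u$ and integrating, we get
\begin{equation}\label{bochner}
\E\left(|\p u|^2+u\,|\p\bp f|^2\right)=a .
\end{equation}

\section{Geometry of Einstein metrics}\label{geometry}

In this section $\Ric^t(\omega)=\lambda\omega$ with $\lambda\neq0$ and $t\neq0$. We define the $(2,0)$-form
$$\sigma=\frac t\lambda\,\p\eta .$$

\subsection{An integral identity}
For $t=1$, the observation that $\sigma$ is an eigenform is due to Ye \cite{Ye}.

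\begin{lemma}
The metric $\omega$ is pluriclosed, and
\begin{gather}
\sigma_{ij,\bar k}=T^k_{ij},\qquad \sigma_{ij,\bar kk}=-\frac\lambda t\,\sigma_{ij},\label{first}\\
\sigma_{ij,k\bar k}=\lambda\Big(2-\frac1t\Big)\sigma_{ij}+\Big(\big((1-t)D+B\big)\cdot\sigma\Big)_{ij}.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
The $(2,1)$-part of $d\rho^t=0$ is $\lambda\,\p\omega=\sq\,t\,\bp\p\eta$. This implies $\p\bp\omega=0$, and in components it is the first equation in \eqref{first}. The second equation then follows from \eqref{bianchi}. By Lemma \ref{LYlemma},
$$\Theta^{(2)}_{i\bar j}=\lambda\delta_{ij}+(1-t)D_{i\bar j}+B_{i\bar j},$$
so \eqref{second} follows from \eqref{comm}.
\end{proof}

\begin{proposition}\label{identity}
Put $(\sigma_\eta)_j=\ov{\eta_i}\,\sigma_{ij}$ and
$$\mathcal E=\Re\left(\ov{\eta_k}\,\sigma_{ij,k}\ov{\sigma_{ij}}-4(1-t)\,\eta_i\,\sigma_{rj}\ov{\sigma_{ij,r}}\right).$$
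Then
\begin{equation}\label{key}
\lambda\Big(\frac1t-2\Big)\int_M|\sigma|^2=\int_M\Big(|\nabla'\sigma|^2+\langle B\cdot\sigma,\sigma\rangle-4(1-t)|\sigma_\eta|^2+\mathcal E\Big).
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{div} to $v_k=\sigma_{ij,k}\ov{\sigma_{ij}}$ and use \eqref{second}. This shows that the left side of \eqref{key} equals
$$\int_M\Big(|\nabla'\sigma|^2+\langle B\cdot\sigma,\sigma\rangle+(1-t)\langle D\cdot\sigma,\sigma\rangle+\Re\big(\ov{\eta_k}\,\sigma_{ij,k}\ov{\sigma_{ij}}\big)\Big).$$
We have $\langle D\cdot\sigma,\sigma\rangle=4\Re(\eta_{i,\bar r}\,\sigma_{rj}\ov{\sigma_{ij}})$. Now apply \eqref{div} to $v_r=\eta_i\sigma_{rj}\ov{\sigma_{ij}}$. By \eqref{first} we have $\sigma_{rj,\bar r}=-\eta_j$, and $\eta_i\eta_j\ov{\sigma_{ij}}=0$. Therefore
$$\int_M\eta_{i,\bar r}\,\sigma_{rj}\ov{\sigma_{ij}}=-\int_M\left(\eta_i\,\sigma_{rj}\ov{\sigma_{ij,r}}+|\sigma_\eta|^2\right).$$
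Substituting this gives \eqref{key}.
\end{proof}

\subsection{Einstein metrics on surfaces}

\begin{proof}[Proof of Theorem \ref{surface}]
We have $t\neq0$, since $\omega$ is not K\"ahler. In dimension two, $T^2_{12}=\eta_1$ and $T^1_{12}=-\eta_2$. Hence
$$\eta_kT^k_{ij}=0,\qquad |T|^2=2|\eta|^2,\qquad B_{i\bar j}=|\eta|^2\delta_{ij},\qquad|\sigma_\eta|^2=\tfrac12|\eta|^2|\sigma|^2 .$$
Apply \eqref{div} to $v_k=\ov{T^k_{ij}}\,\sigma_{ij}$. By \eqref{first},
$$\frac\lambda t\int_M|\sigma|^2=\int_M|T|^2>0 .$$
Thus $\lambda t>0$.

Let $\mathcal P=\Re(\ov{\eta_k}\,\sigma_{ij,k}\ov{\sigma_{ij}})$. Since $\sigma$ has only one independent component, $\Re(\eta_i\sigma_{rj}\ov{\sigma_{ij,r}})=\frac12\mathcal P$. So $\mathcal E=(2t-1)\mathcal P$. By Lemma \ref{LYlemma}, $\Re\eta_{k,\bar k}=-|\eta|^2$. The real part of \eqref{div} for $v=|\sigma|^2\eta$ is therefore
$$0=\int_M\Re\left(\eta_kT^k_{ij}\ov{\sigma_{ij}}+\eta_k\sigma_{ij}\ov{\sigma_{ij,k}}\right)=\int_M\mathcal P .$$
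Consequently \eqref{key} reduces to
\begin{equation}\label{key2}
\lambda\Big(\frac1t-2\Big)\int_M|\sigma|^2=\int_M\Big(|\nabla'\sigma|^2+2t\,|\eta|^2|\sigma|^2\Big).
\end{equation}

Suppose that $t\geq\frac12$. Then $\lambda>0$, the left side of \eqref{key2} is nonpositive, and so $|\eta||\sigma|\equiv0$. Where $\sigma\neq0$ we get $\eta=0$, and hence $T=0$. In the interior of the zero set of $\sigma$ we get $T=0$ from \eqref{first}. Thus $T$ vanishes on a dense set, which is a contradiction.
\end{proof}

\subsection{Einstein metrics with negative constant}
The next proof combines the expansion of top powers in \cite[Section 3.4]{LY} with a comparison to the K\"ahler-Einstein metric. A comparison of this kind is used for a different curvature condition in \cite{Ta}.

\begin{proof}[Proof of Theorem \ref{negative}]
Scale so that $\lambda=-1$. Then
$$\Omega:=-\rho^t=\omega+\beta+\ov\beta,\qquad\beta=\sq\,t\,\p\eta,$$
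is closed, and its class is the $(1,1)$-class $2\pi c_1(K_M)$. On a complex subspace of dimension $q$, the form $\Omega^q$ is a combination with positive coefficients of the nonnegative forms $\omega^{q-2j}\wedge\beta^j\wedge\ov\beta{}^j$. Hence $\Omega^q\geq\omega^q$. For $q=n$, equality holds only where $\beta=0$.

The same inequality applies to any convex combination of $\Omega$ with a K\"ahler form. So every class on the segment from a K\"ahler class to $[\Omega]$ has positive top power on every irreducible subvariety. By the theorem of Demailly and P\u aun \cite{DP}, the K\"ahler cone is a connected component of the set of such classes. Thus $[\Omega]$ is K\"ahler, and by Aubin and Yau \cite{Au,Yau} it contains a K\"ahler metric $\omega_0$ with $\Theta^{(1)}(\omega_0)=-\omega_0$.

Let $F=\log(\omega^n/\omega_0^n)$, so that $\Theta^{(1)}(\omega)=-\omega_0-\sq\p\bp F$. By Lemma \ref{LYlemma}, $\tr_\omega\Theta^{(1)}(\omega)=-n+t|T|^2$. Therefore
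$$\tr_\omega(\sq\p\bp F)=n-\tr_\omega\omega_0-t|T|^2 .$$
At a minimum of $F$ we get $\tr_\omega\omega_0\leq n$, and so $F\geq0$ by the arithmetic-geometric mean inequality. It follows that
$$\int_M\omega^n\geq\int_M\omega_0^n=\int_M\Omega^n\geq\int_M\omega^n .$$
Hence $\beta=0$, and $\omega=\Omega$ is closed.
\end{proof}

\section{Einstein metrics near K\"ahler-Einstein metrics}\label{bifurcation}

\subsection{The Einstein equation for a $(1,0)$-form}
Let $(M,\omega)$ be K\"ahler with $\Theta^{(1)}=\omega$. For a $(1,0)$-form $\psi$ which is small in $C^1$, put
$$P\psi=\frac{\sq}2\left(\p\ov\psi-\bp\psi\right),\qquad\omega_\psi=\omega+P\psi ,$$
and define
\begin{equation}\label{Phi}
\Phi_t(\psi)=\psi+\p\log\frac{\omega_\psi^n}{\omega^n}-2t\,\eta(\omega_\psi)-\sq\,\p\left(\Im\p^*\psi\right).
\end{equation}
The adjoint $\p^*$ is taken with respect to $\omega$. The last term only serves to make the operator elliptic.

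\begin{lemma}\label{linear}
If $\Phi_t(\psi)=0$, then $\Ric^t(\omega_\psi)=\omega_\psi$ and $\p\psi=2t\,\p\eta(\omega_\psi)$. Moreover $\Phi_t(0)=0$, and the linearization of $\Phi_t$ at $0$ is
$$L_t=1-\p\p^*-t\,\p^*\p .$$
\end{lemma}

\begin{proof}
For a complex function $v$ we have $P(\p v)=\sq\p\bp\Re v$, and \eqref{rho} gives $\Ric^t=\Theta^{(1)}+2tP\eta$. Hence
$$\Ric^t(\omega_\psi)=\omega_\psi-P\Phi_t(\psi).$$
This proves the first equation. The second follows by applying $\p$ to \eqref{Phi}.

The variation of the metric is $\dot h_{i\bar j}=\frac12(\psi_{i,\bar j}+\ov{\psi_{j,\bar i}})$. So the logarithm in \eqref{Phi} has variation $-\Re\p^*\psi$, and
\begin{equation}\label{etadot}
\dot\eta_j=\dot h_{k\bar k,j}-\dot h_{j\bar k,k}=\tfrac12(\psi_{k,\bar kj}-\psi_{j,\bar kk})=\tfrac12(\psi_{k,j}-\psi_{j,k})_{,\bar k}=\tfrac12(\p^*\p\psi)_j .
\end{equation}
The two Ricci terms that arise in commuting the derivatives cancel. This gives $L_t$.
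\end{proof}

For $t>0$ the operator $L_t$ is elliptic and self-adjoint. It preserves the Hodge decomposition for $\p$.

\subsection{Manifolds with symmetry}
We use symmetry to make the kernel of $L_{1/2}$ one-dimensional.

\begin{definition}\label{admissible}
Let $(N,J,\omega)$ be a compact K\"ahler manifold with $\Theta^{(1)}=\omega$, and let $f\neq0$ be a real solution of $\Delta f=-f$. Let $G$ be a compact group of isometries with
$$\gamma^*J=\kappa(\gamma)J,\qquad\gamma^*f=\chi(\gamma)f\qquad(\gamma\in G),$$
where $(\kappa,\chi):G\to\{\pm1\}^2$ is surjective. Put $G^+=\ker\kappa$ and $G^0=\ker\kappa\cap\ker\chi$. The triple $(N,f,G)$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] every $G^0$-invariant holomorphic vector field is a multiple of $X=\nabla^{1,0}f$;
\item[(A2)] there is no nonzero $G^+$-invariant holomorphic bivector field.
\end{enumerate}
An \emph{obstructing deformation} of the triple is a smooth family $N_s=(N,J_s,\omega_s)$ of K\"ahler structures, defined for small real $s$, with $N_0=N$ and $\Theta^{(1)}(\omega_s)=\omega_s$. We require that $G$ acts by isometries with $\gamma^*J_s=\kappa(\gamma)J_s$, and that for $s\neq0$ there is no nonzero $G^0$-invariant holomorphic vector field on $N_s$.
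\end{definition}

\noindent Condition (A2) persists for small $s$, by upper semicontinuity of the kernel of an equivariant elliptic operator.

\begin{theorem}\label{general}
Let $(N_1,f_1,G_1)$ and $(N_2,f_2,G_2)$ be admissible, and put $\delta=\delta(f_1)+\delta(f_2)$.
\begin{enumerate}
\item For small $\eps\neq0$, the product $N_1\times N_2$ carries a non-K\"ahler $\tau(\eps)$-Einstein metric with $\lambda=1$. The function $\tau$ is smooth near $0$, and in the notation \eqref{abw},
\begin{equation}\label{direction}
\frac1{\tau(\eps)}=2+\frac{a_1a_2}{b_1b_2}\,\delta\,\eps^2+O(\eps^3).
\end{equation}
\item Suppose that $\delta<0$ and that the second triple has an obstructing deformation $N_{2,s}$. Then, for small $s\neq0$, the manifold $N_1\times N_{2,s}$ carries non-K\"ahler $t$-Einstein metrics with $\lambda=1$ for all $t$ in an open interval containing $\frac12$.
\end{enumerate}
\end{theorem}

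The rest of this section proves Theorem \ref{general}. Put $M_s=N_1\times N_{2,s}$, with the product metric. For part (1), take the constant family. The group
$$\Gamma=\{(\gamma_1,\gamma_2)\in G_1\times G_2:\ \kappa(\gamma_1)=\kappa(\gamma_2)=\chi(\gamma_1)\chi(\gamma_2)\}$$
acts on $M_s$ by holomorphic and antiholomorphic isometries, and both kinds occur. Its holomorphic subgroup $\Gamma^+$ contains $G_1^0\times G_2^0$ and projects onto each $G_i^+$.

\begin{lemma}\label{invariants}
For small $s$ there is no nonzero $\Gamma^+$-invariant holomorphic vector field on $M_s$. The $\Gamma^+$-invariant holomorphic bivectors on $M_0$ are the multiples of $X_1\wedge X_2$. For an obstructing deformation and small $s\neq0$, there is no nonzero such bivector on $M_s$.
\end{lemma}

\begin{proof}
A holomorphic vector field on the product is a sum of fields on the factors. If it is $\Gamma^+$-invariant, the summands are $G_i^+$-invariant. They vanish because $X_i$ changes sign under $G_i^+\setminus G_i^0$, and because of the last condition in Definition \ref{admissible}. Next,
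\begin{multline*}
H^0(M_s,\Lambda^2T)=H^0(N_1,\Lambda^2T)\oplus H^0(N_{2,s},\Lambda^2T)\\
\oplus\big(H^0(N_1,T)\otimes H^0(N_{2,s},T)\big).
\end{multline*}
The first two summands have no invariants, by (A2). An invariant in the third lies in $H^0(N_1,T)^{G_1^0}\otimes H^0(N_{2,s},T)^{G_2^0}$. The assertions follow.
\end{proof}

\subsection{The curve of solutions}
We identify a $(1,0)$-form with its real part. In this way the unknown $\psi$ lives in a space independent of $s$. Let $\mathcal X^k$ be the real Banach space of $\Gamma$-invariant forms of class $C^{k,1/2}$. Let $\Phi_{t,s}$ and $L_{t,s}$ be the operators of Lemma \ref{linear} on $M_s$. They commute with $\Gamma$. Here an antiholomorphic $\gamma$ acts by $\psi\mapsto\ov{\gamma^*\psi}$. So $\Phi$ is a smooth map from a neighborhood of $(\frac12,0,0)$ in $\R^2\times\mathcal X^6$ to $\mathcal X^4$. On $M_0$, put
$$\psi_*=\sq\,(f_1\,\p f_2-f_2\,\p f_1).$$

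\begin{lemma}\label{kernel}
The kernel of $L_{1/2,0}$ in $\mathcal X^6$ is $\R\psi_*$. For an obstructing deformation and small $s\neq0$, if $t>0$ and $L_{t,s}$ has nonzero kernel in $\mathcal X^6$, then $t<\frac12$.
\end{lemma}

\begin{proof}
Let $\psi\in\mathcal X^6$ satisfy $L_{t,s}\psi=0$. Its harmonic part vanishes. Its exact part is $\p v$, where $v$ is $\Gamma^+$-invariant and $\Delta v=-v$. This vanishes by Matsushima's theorem and Lemma \ref{invariants}. Thus $\p^*\p\psi=t^{-1}\psi$, and the second assertion follows from Lemmas \ref{eigen} and \ref{invariants}.

For $(t,s)=(\frac12,0)$, the same lemmas show that $\p\psi\in\C\,\p f_1\wedge\p f_2$. A direct computation gives
$$\p^*\psi_*=0,\qquad\p\psi_*=2\sq\,\p f_1\wedge\p f_2,\qquad\p^*\p\psi_*=2\psi_* .$$
Hence $\psi\in\C\psi_*$. By the definition of $\Gamma$, the form $\psi_*$ is invariant, while $\sq\psi_*$ changes sign under $\Gamma\setminus\Gamma^+$.
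\end{proof}

Let $Z\subset\mathcal X^6$ be the $L^2(M_0)$-orthogonal complement of $\psi_*$. Since $\Phi_{t,s}(0)=0$, the map
$$\mathcal F(t,s,\eps,\xi)=\eps^{-1}\Phi_{t,s}\big(\eps(\psi_*+\xi)\big),\qquad\xi\in Z,$$
extends smoothly across $\eps=0$, with value $L_{t,s}(\psi_*+\xi)$. It vanishes at $(\frac12,0,0,0)$. Its derivative there in the variables $(t,\xi)$ is
$$(\dot t,\dot\xi)\longmapsto-2\dot t\,\psi_*+L_{1/2,0}\,\dot\xi .$$
This is an isomorphism $\R\times Z\to\mathcal X^4$, by Lemma \ref{kernel} and self-adjointness. The implicit function theorem gives smooth maps $\tau(s,\eps)$ and $\xi(s,\eps)$ near $(0,0)$, with $\tau(0,0)=\frac12$ and $\xi(0,0)=0$, such that
$$\mathcal F\big(\tau(s,\eps),s,\eps,\xi(s,\eps)\big)=0 .$$

The forms $\psi=\eps(\psi_*+\xi(s,\eps))$ are smooth by elliptic regularity. By Lemma \ref{linear}, the metric $\omega_\psi$ is $\tau(s,\eps)$-Einstein with $\lambda=1$, and the form $\sigma$ of Section \ref{geometry} is $\frac12\p\psi$. For small $s$ and small $\eps\neq0$ this form is not zero, since $\p\psi_*\neq0$. So $\eta\neq0$, and \emph{$\omega_\psi$ is not K\"ahler}. For an obstructing deformation, Lemma \ref{kernel} also gives
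\begin{equation}\label{start}
\tau(s,0)<\tfrac12\qquad\text{for small }s\neq0 .
\end{equation}

\subsection{The direction of the curve}
We now take $s=0$ and prove \eqref{direction} for $t=\tau(\eps):=\tau(0,\eps)$. Write $\nabla_0$ for the connection of the K\"ahler metric on $M_0$, and expand
$$h=h^{(0)}+\eps h^{(1)}+O(\eps^2),\qquad\sigma=\eps\sigma^{(1)}+\eps^2\sigma^{(2)}+O(\eps^3).$$
From the formula for $\psi_*$ and from \eqref{etadot},
\begin{gather*}
h^{(1)}_{i\bar j}=\sq\,(f_{2,i}f_{1,\bar j}-f_{1,i}f_{2,\bar j}),\qquad\sigma^{(1)}=\sq\,\p f_1\wedge\p f_2,\\
\eta=\eps\psi_*+O(\eps^2),\qquad D=2\eps h^{(1)}+O(\eps^2).
\end{gather*}
The tensor $h^{(1)}$ sends $\p f_1$ to a multiple of $\p f_2$, and $\p f_2$ to a multiple of $\p f_1$. Together with $f_{1,ij}=f_{2,ij}=0$, this gives
\begin{equation}\label{cancel}
h^{(1)}\cdot\sigma^{(1)}=0,\qquad\nabla_0'\sigma^{(1)}=0 .
\end{equation}

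\begin{lemma}\label{small}
We have $\nabla'\sigma=O(\eps^3)$.
\end{lemma}

\begin{proof}
The Christoffel symbols of the Chern connection differ from those of $\nabla_0$ by $\eps\,h^{(1)}_{i\bar r,k}+O(\eps^2)$. By \eqref{cancel},
$$\nabla'\sigma=\eps^2\,\nabla_0'\big(\sigma^{(2)}-h^{(1)}\cdot\sigma^{(1)}\big)+O(\eps^3)=\eps^2\,\nabla_0'\sigma^{(2)}+O(\eps^3).$$
Since $B=O(\eps^2)$ and $D\cdot\sigma=O(\eps^3)$, the coefficient of $\eps^2$ in \eqref{second} is
$$-(\nabla_0')^*\nabla_0'\sigma^{(2)}=4\tau'(0)\,\sigma^{(1)} .$$
Pairing with $\sigma^{(1)}$ gives $\tau'(0)=0$. Pairing with $\sigma^{(2)}$ then gives $\nabla_0'\sigma^{(2)}=0$.
\end{proof}

By Lemma \ref{small}, the terms $|\nabla'\sigma|^2$ and $\mathcal E$ in \eqref{key} are $O(\eps^5)$. We compute the leading coefficients of the other terms. First,
$$|\sigma|^2=2\eps^2u_1u_2+O(\eps^3).$$
Next, $\sigma_\eta=-\eps^2(f_2u_1\,\p f_2+f_1u_2\,\p f_1)+O(\eps^3)$, and so
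$$\E|\sigma_\eta|^2=\eps^4(a_1w_2+a_2w_1)+O(\eps^5).$$
Finally, $\langle B\cdot\sigma,\sigma\rangle=2\sum_{k,p,j}|T^k_{ip}\ov{\sigma_{ij}}|^2$, and $T^k_{ip}=\eps\,\sigma^{(1)}_{ip,\bar k}+O(\eps^2)$. We have
$$\sigma^{(1)}_{ip,\bar k}\,f_{1,\bar i}=\sq\,\big(u_{1,\bar k}\,f_{2,p}+u_1f_{2,p\bar k}\big).$$
The two terms are orthogonal, because $k$ is tangent to different factors. There is a similar formula with $f_1$ and $f_2$ interchanged. Hence the coefficient of $\eps^4$ in $\langle B\cdot\sigma,\sigma\rangle$ is
$$2\Big(u_2^2|\p u_1|^2+u_1^2u_2|\p\bp f_2|^2+u_1^2|\p u_2|^2+u_2^2u_1|\p\bp f_1|^2\Big).$$
By \eqref{bochner}, its mean value is $4a_1a_2$. Thus \eqref{key} becomes
$$\Big(\frac1\tau-2\Big)\big(2b_1b_2\,\eps^2+O(\eps^3)\big)=\big(4a_1a_2-2a_1w_2-2a_2w_1\big)\eps^4+O(\eps^5).$$
The coefficient on the right is $2a_1a_2\delta$. This proves \eqref{direction} and part (1) of Theorem \ref{general}.

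For part (2), use $\delta<0$ to fix a small $\eps_0>0$ with $\tau(0,\eps_0)>\frac12$. By continuity and \eqref{start}, all sufficiently small $s\neq0$ satisfy
$$\tau(s,0)<\tfrac12<\tau(s,\eps_0).$$
Every $t$ strictly between these two numbers equals $\tau(s,\eps)$ for some $\eps\in(0,\eps_0)$. The corresponding metric is not K\"ahler. This completes the proof of Theorem \ref{general}. \qed

\section{Levi-Civita Einstein metrics on Fano manifolds}\label{examples}

It remains to find admissible triples. Quadrics will supply a negative value of $\delta$, and the Mukai-Umemura threefold will supply the deformation.

\subsection{Quadrics}
Identify $Q^m=\{\sum z_i^2=0\}\subset\P^{m+1}$ with the space of oriented planes in $\R^{m+2}$, each spanned by an orthonormal pair $(p,q)$. Give it the symmetric K\"ahler-Einstein metric, and set
$$f=p_1q_2-p_2q_1 .$$
Up to a constant factor, $f$ is the potential of the rotation $A$ of the first two coordinates. It has mean zero, so $\Delta f=-f$. Let $G$ be generated by $O(2)\times O(m)$ and complex conjugation. Then $G^+=O(2)\times O(m)$ and $G^0=SO(2)\times O(m)$.

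\begin{proposition}\label{quadric}
The triple $(Q^m,f,G)$ is admissible for $m=1$ and for $m\geq5$. Moreover, $\delta(f)\to-\frac13$ as $m\to\infty$.
\end{proposition}

\begin{proof}
Condition (A1) follows from
$$H^0(Q^m,T)=\mathfrak{so}(m+2,\C)=\mathfrak{so}(2,\C)\oplus\mathfrak{so}(m,\C)\oplus(\C^2\otimes\C^m).$$
Condition (A2) is trivial for $m=1$. For $m\geq5$, the homogeneous bundle $\Lambda^2T$ is irreducible, so $H^0(\Lambda^2T)$ is irreducible by the Borel-Weil theorem. It is therefore a quotient of $\Lambda^2\mathfrak{so}(m+2,\C)$. The three summands above are pairwise non-isomorphic irreducible $G^+$-modules, and each has an invariant symmetric form. So $\Lambda^2\mathfrak{so}(m+2,\C)$ has no $G^+$-invariants, and (A2) holds.

The function $u=|\p f|^2$ is a constant multiple of the squared length of the Killing field of $A$. The latter is proportional to
$$|Ap|^2+|Aq|^2-2\langle Ap,q\rangle^2=r-2f^2,\qquad r=p_1^2+p_2^2+q_1^2+q_2^2 .$$
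Since $\E(u)=\E(f^2)$, we may write
$$\delta(f)=1-\frac{\E(uf^2)\,\E(u)}{\E(u^2)\,\E(f^2)},$$
and this expression is unchanged by scaling $u$ and $f$ separately. As $m\to\infty$, the joint moments of $\sqrt m\,(p_1,p_2,q_1,q_2)$ converge to those of four independent standard Gaussian variables. The term $2f^2$ is of lower order than $r$. For Gaussian variables,
$$\E(r)=4,\qquad\E(r^2)=24,\qquad\E(f^2)=2,\qquad\E(rf^2)=16 .$$
Hence $\delta(f)\to1-\frac{16\cdot4}{24\cdot2}=-\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Theorem \ref{general}(1) with $N_1=N_2=Q^1\cong\P^1$. By Theorem \ref{surface}, $\tau(\eps)<\frac12$ for small $\eps\neq0$. Since $\tau$ is continuous and $\tau(0)=\frac12$, its values fill an interval $(t_0,\frac12)$.
\end{proof}

\subsection{Powers of the Mukai-Umemura threefold}
The following statement is proved in Section \ref{appendix}.

\begin{proposition}\label{MU}
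The Mukai-Umemura threefold $V$ belongs to an admissible triple $(V,f,G)$ which has an obstructing deformation $V_s$.
\end{proposition}

We do not know the value of $\delta(f)$ for this triple. The next lemma makes that unnecessary.

\begin{lemma}\label{power}
Let $(N,f,G)$ be admissible, with an obstructing deformation $N_s$. Put $f_{(k)}(x_1,\dots,x_k)=\sum_if(x_i)$. Then $N^k$ and $f_{(k)}$ belong to an admissible triple with obstructing deformation $(N_s)^k$, and $\delta(f_{(k)})\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $G_{(k)}$ be generated by the permutations of the factors and by the tuples $(\gamma_1,\dots,\gamma_k)\in G^k$ for which $(\kappa,\chi)(\gamma_i)$ is independent of $i$. Then $G_{(k)}^0$ is generated by $(G^0)^k$ and the permutations. This gives (A1), and shows that $(N_s)^k$ is an obstructing deformation.

Consider a $G_{(k)}^+$-invariant bivector. Its components on the individual factors vanish, by (A2) for $N$. By (A1) for $N$, it has the form $\sum_{i<j}c_{ij}X_i\wedge X_j$. Invariance under transpositions forces $c_{ij}=0$. So (A2) holds.

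Since $\E(f)=0$ and $\E(u)=\E(f^2)=b$, the constants \eqref{abw} for $f_{(k)}$ are
$$a_{(k)}=ka+k(k-1)b^2,\qquad w_{(k)}=kw+k(k-1)b^2 .$$
Therefore
$$\delta(f_{(k)})=\frac{a-w}{a+(k-1)b^2}\longrightarrow0 .\qedhere$$
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{quadric}, choose $m\geq5$ so that the invariant $\delta$ of $Q^m$ is less than $-\frac14$. By Proposition \ref{MU} and Lemma \ref{power}, choose $k$ so that the invariant $\delta$ of $V^k$ is less than $\frac14$. Theorem \ref{general}(2) applies. For small $s\neq0$, the Fano manifold
$$Q^m\times(V_s)^k$$
therefore carries non-K\"ahler $t$-Einstein metrics with $\lambda=1$ for all $t$ near $\frac12$, including $t=\frac12$.

Put $n_0=m+3k$. The form $\Ric^t$ of a product metric is the sum of those of the factors. For $n>n_0$, we take the product with $\P^{n-n_0}$ and its Fubini-Study metric, normalized by $\Theta^{(1)}=\omega$.
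\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{surface} differ because of the term $-4(1-t)|\sigma_\eta|^2$ in \eqref{key}. On a surface it is always dominated by $\langle B\cdot\sigma,\sigma\rangle$ when $t>0$. In high dimensions the trace $\eta$ can be large compared with the individual components of $T$, and this domination fails.
\end{remark}

\section{Appendix: the Mukai-Umemura threefold}\label{appendix}

Let $S^d$ be the $SL_2(\C)$-module of binary forms of degree $d$ in $x,y$. The threefold $V$ is the closure in $\P(\C\oplus S^{12})$ of the orbit of
$$\big[\,1+xy(x^{10}+11x^5y^5-y^{10})\,\big].$$
We use the following known facts.
\begin{enumerate}
\item $V$ is a smooth Fano threefold, embedded by the complete anticanonical system, and it contains the point $[x^{11}y]$ (\cite{MU}).
\item $\mathrm{Aut}(V)=PSL_2(\C)$, so $H^0(V,T)=S^2$ (\cite{Pr}).
\item $V$ has an $SO(3)$-invariant K\"ahler-Einstein metric, and $H^1(V,T)\cong S^8$ (\cite[Section 5]{Do}).
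\end{enumerate}

The next lemma can be compared with the study of $H^0(\Omega^1(1))$ in \cite{JR}. We give a direct proof.

\begin{lemma}\label{bivectors}
The module $H^0(V,\Lambda^2T)$ embeds in $S^2$.
\end{lemma}

\begin{proof}
To a bivector $\pi$ associate the map $Y\mapsto\pi\wedge Y$ from $H^0(V,T)$ to $H^0(V,K_V^{-1})$. Since $V$ has an open orbit, this is an equivariant embedding of $H^0(V,\Lambda^2T)$ in the dual of $S^2\otimes(\C\oplus S^{12})$.

The vector field $xy\in S^2$ generates the diagonal torus, so it vanishes at $[x^{11}y]$. Hence the image of the embedding annihilates $xy\otimes x^{11}y$, and therefore also the submodule generated by this vector. Its components in
$$S^2\otimes S^{12}=S^{14}\oplus S^{12}\oplus S^{10}$$
are the three transvectants of $xy$ and $x^{11}y$. They are nonzero multiples of $x^{12}y^2$, $x^{11}y$ and $x^{10}$. So that submodule is all of $S^2\otimes S^{12}$, and the lemma follows.
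\end{proof}

\begin{proof}[Proof of Proposition \ref{MU}]
\emph{The triple.} Complex conjugation of coefficients is an antiholomorphic involution $\iota$ of $V$ which normalizes $SO(3)$. K\"ahler-Einstein metrics are unique up to $\mathrm{Aut}(V)$ by \cite{BM}, and $SO(3)$ is its own normalizer in $PSL_2(\C)$. Hence the $SO(3)$-invariant metric $\omega$ with $\Theta^{(1)}=\omega$ is unique, and $\iota$ is an isometry.

Let $f$ be the real potential, of mean zero, of the diagonal circle. Let $G$ be generated by $\iota$ and the transformations
$$R:(x,y)\mapsto(e^{\pi\sq/4}x,\,e^{-\pi\sq/4}y),\qquad I:(x,y)\mapsto(y,-x).$$
This group normalizes the circle, so it preserves $f$ up to sign. We have $G^+=\langle R,I\rangle$ and $G^0=\langle R\rangle$. The $R$-invariants in $S^2$ are the multiples of $xy$, and $I$ changes the sign of $xy$. Together with Lemma \ref{bivectors}, this proves (A1) and (A2).

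\emph{The complex structures.} The $G^+$-invariants in $H^1(V,T)=S^8$ are spanned by $x^4y^4$ and $x^8+y^8$. This plane is preserved by the antilinear involution $\iota$, so it is spanned by $\iota$-fixed vectors. Choose one, $v$, which is not a multiple of $x^4y^4$. Then
\begin{equation}\label{moves}
X\cdot v\neq0\quad\text{in }H^1(V,T).
\end{equation}
Represent $v$ by a harmonic form. Since $H^2(V,T)=0$ by the Kodaira-Nakano theorem, Kuranishi's construction \cite{MK} gives a smooth family of solutions
$$\varphi(s)=sv+O(s^2),\qquad\bp\varphi=\tfrac12[\varphi,\varphi].$$
The construction uses only $v$ and the Green operator of $\omega$. For real $s$, the resulting complex structures $J_s$ therefore satisfy $\gamma^*J_s=\kappa(\gamma)J_s$ for all $\gamma\in G$.

Holomorphic vector fields on $V_s=(V,J_s)$ correspond equivariantly to smooth sections $Y$ of $T^{1,0}V$ with
$$\bp Y=[\varphi(s),Y].$$
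Suppose that there are $G^0$-invariant solutions $Y_j$ of unit $L^2$-norm for a sequence $s_j\to0$ with $s_j\neq0$. By elliptic estimates and (A1), a subsequence converges smoothly to $cX$ with $c\neq0$. The harmonic projection of $[\varphi(s_j)/s_j,Y_j]$ is zero. In the limit, the class of $[v,X]$ vanishes, contrary to \eqref{moves}. So there is no such field for small $s\neq0$.

\emph{The metrics.} Let $\widetilde\omega_s$ be the Ricci form of the fixed volume form $\omega^3$ with respect to $J_s$. Then $\widetilde\omega_0=\omega$, and for small $s$ the form $\widetilde\omega_s$ defines a $G$-invariant K\"ahler metric. Consider the equation
$$\log\frac{(\widetilde\omega_s+\sq\p_s\bp_s\phi)^3}{\omega^3}+\phi=0$$
for a $G$-invariant real function $\phi$. Its linearization at $(s,\phi)=(0,0)$ is $\Delta+1$. This operator is invertible on invariant functions, since $V$ has no nonzero $G^+$-invariant holomorphic vector field. The implicit function theorem gives a smooth family $\phi_s$ with $\phi_0=0$. The metrics $\omega_s=\widetilde\omega_s+\sq\p_s\bp_s\phi_s$ are $G$-invariant and satisfy $\Theta^{(1)}(\omega_s)=\omega_s$. Thus $V_s$ is an obstructing deformation.
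\end{proof}

\end{document}
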